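\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsfonts, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}[theorem]{Theorem}
\newtheorem{lem}[theorem]{Lemma}

\newcommand\ip[2]{\langle #1,#2\rangle}
\newcommand\HH{\mathcal{H}}

\title{Median eigenvalues of large bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Mohar and Tayfeh-Rezaie proved that the HL-index of a connected bipartite graph $G$ with maximum degree $\Delta\geqslant3$ satisfies $R(G)\leqslant\sqrt{\Delta-2}$, with the incidence graphs of projective planes as the only exceptions. We show that infinitely many graphs attain this bound if and only if $\Delta\in\{3,6\}$. For every other $\Delta$, all graphs of diameter at least $18$ satisfy $R(G)<\sqrt{\Delta-2.006}$. For large degree and diameter we improve the bound to $\sqrt{\Delta-3+o(1)}$. If $G$ has no $4$-cycles and its diameter is at least $5$, then $R(G)<\sqrt{\Delta-\Delta^{1/3}/5}$. We also construct, for infinitely many $\Delta$, arbitrarily large connected bipartite graphs with $R(G)=\sqrt{\Delta+1/4}-1/2$.

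\vspace{5mm}
\noindent {\bf AMS Mathematics Subject Classification\,(2010):} 05C50.
\end{abstract}

\section{Introduction}

Graphs are simple, and they are finite except for one limit graph in Section~\ref{sec:large}. We write $A$ for the adjacency matrix of a graph $G$, $\Delta$ for its maximum degree, and $N(v)$ for the set of neighbours of a vertex $v$. The identity and all-ones matrices are $I$ and $J$.

If $\lambda_1\geqslant\cdots\geqslant\lambda_n$ are the eigenvalues of $G$, then its \emph{HL-index} is
$$R(G)=\max\left\{|\lambda_{\lfloor(n+1)/2\rfloor}|,|\lambda_{\lceil(n+1)/2\rceil}|\right\}.$$
The spectrum of a bipartite graph is symmetric, so in that case $R(G)=\min_i|\lambda_i|$. Extending the subcubic case \cite{Mo2}, Mohar and Tayfeh-Rezaie \cite{MT} proved that a connected bipartite graph with $\Delta\geqslant3$ has $R(G)\leqslant\sqrt{\Delta-2}$ unless it is the incidence graph of a projective plane. Equality holds for biplanes, and for an infinite family of cubic graphs found by Guo and Mohar \cite{GM}. For $\Delta\geqslant4$ this leaves open how large $R(G)$ can be in an infinite family.

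Later work has mostly concerned non-bipartite graphs. Acharya, Jeter, and Jiang \cite{AJJ} removed the bipartiteness assumption for $\Delta=3$. Acharya, Jiang, and Zhang \cite{AJZ} proved Mohar's conjecture $R(G)\leqslant\sqrt{\Delta-1}$ when $\Delta\geqslant75$, when $\Delta-1$ is a square, and when $G$ is triangle-free. Chen, Wang, and Zhang \cite{CWZ} obtained the bound $\sqrt{\Delta-2}$ for triangle-free graphs under a restriction on the average degree. Closer to our subject, Guo and Royle \cite{GR} classified the cubic graphs without eigenvalues in $(-1,1)$. Guo and Zhang \cite{GZ} restated the theorem of \cite{MT} as a bound on the spectral gap at zero, and improved it for regular graphs of girth at least $7$. For general results on gaps in the spectra of regular graphs, see \cite{KS,Gap}. To our knowledge, $\sqrt{\Delta-2}$ has remained the best bound for general bipartite graphs.

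In this paper we improve that bound for all but finitely many connected bipartite graphs, whenever this is possible. If $\Delta\notin\{3,6\}$ and the diameter is at least $18$, then $R(G)^2<\Delta-2.006$ (Theorem~\ref{main}), and both excluded degrees are true exceptions. For large degree and diameter we get $R(G)^2\leqslant\Delta-3+o(1)$ (Theorem~\ref{three}). Without $4$-cycles, the deficit is at least $\Delta^{1/3}/5$ as soon as the diameter is at least $5$ (Theorem~\ref{c4}).

In the other direction, the infinite families constructed in \cite{MT} have HL-index slightly below $\sqrt{\Delta-1}-1$. For $\Delta=q(q+1)$, where $q$ is a prime power, we raise this to $\sqrt{\Delta+1/4}-1/2$ (Theorem~\ref{family}). We do not determine the optimal bound for general $\Delta$; this problem is discussed at the end of the paper.

\section{Bounds for bipartite graphs of large diameter}

For a bipartite graph $G$ and a real number $t$, put
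$$S_t=A^2-(\Delta-t)I.$$
Then $R(G)^2\geqslant\Delta-t$ if and only if $S_t$ is positive semidefinite. As in \cite{MT}, we study this matrix. When it is positive semidefinite, we give $\mathbb{R}^{V(G)}/\ker S_t$ the inner product $f^TS_tg$ and let $a_v$ be the image of the characteristic vector of the vertex $v$. Thus
$$\|a_v\|^2=\deg(v)-\Delta+t,\qquad \ip{a_u}{a_v}=|N(u)\cap N(v)|\quad(u\ne v).$$
In particular, all inner products are nonnegative, and $\ip{a_u}{a_v}>0$ for distinct $u,v$ exactly when they are at distance $2$. Since $A$ commutes with $S_t$, it acts on this space as a self-adjoint operator. For $\sigma_v=Aa_v=\sum_{u\in N(v)}a_u$ this says that
\begin{equation}\label{sym}
\ip{\sigma_u}{a_v}=\ip{a_u}{\sigma_v}\qquad\text{for all }u,v.
\end{equation}

A set of vectors is \emph{connected} if it cannot be split into two nonempty, mutually orthogonal parts. We need the following consequence of Witt's classification of root lattices, see \cite[Chapter 4]{CS}. Its use in graph theory goes back to \cite{CGSS}.

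\begin{thm}[\cite{CS}]\label{witt}
Let $K$ be a connected set of vectors with integer inner products and squared lengths $1$ or $2$. If $K$ spans a space of dimension greater than $8$, then $K$ is isometric to a set of vectors of the form $\pm e_i$ or $\pm e_i\pm e_j$, where the $e_i$ are orthonormal.
\end{thm}

For finite $K$, the lattice generated by $K$ is $\mathbb{Z}^n$, $A_n$ or $D_n$. The infinite case follows by compactness: a representation amounts to deciding, for each pair of vectors, which of their at most two terms are equal or opposite.

We first treat the case of equality in the bound of \cite{MT}.

\begin{thm}\label{equal}
Let $G$ be a connected bipartite graph with $\Delta\geqslant3$ and diameter at least $18$. If $R(G)\geqslant\sqrt{\Delta-2}$, then $\Delta\in\{3,6\}$.
\end{thm}

\begin{proof}
Take $t=2$, let $v_0v_1\dots v_{18}$ be a shortest path between its ends, and abbreviate $a_r=a_{v_r}$ and $\sigma_r=\sigma_{v_r}$. Every vertex has another one at distance $2$, so $\|a_v\|^2\in\{1,2\}$ for all $v$. The vectors of each colour class form a connected set. The Gram matrix of $a_0,a_2,\dots,a_{18}$ is tridiagonal with nonzero entries next to the diagonal, so its rank is at least $9$. Since $R(G)>0$, the colour classes have equal size, and the two diagonal blocks of $S_2$ have the same spectrum. Hence Theorem~\ref{witt} applies to both classes, for which we use disjoint sets of coordinates.

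The vectors $a_r$ and $a_{r+2}$ are distinct, since they have different inner products with $a_{r-2}$ or $a_{r+4}$. So $\ip{a_r}{a_{r+2}}=1$, and they share exactly one coordinate, with the same sign. If $s\geqslant r+4$, then $a_r$ and $a_s$ have disjoint supports. Indeed, otherwise they are $e+f$ and $e-f$ for some signed basis vectors $e,f$. Then $\ip{a_j}{a_r+a_s}$ is even for all $j$, whereas it equals $1$ for some $j\in\{r-2,r+2,s+2\}$. After changing signs we therefore have distinct basis vectors $e_1,\dots,e_{17}$ such that $a_{j-1}$ and $a_{j+1}$ both contain the term $e_j$. In particular,
$$a_r=e_{r-1}+e_{r+1}\quad\text{and}\quad\deg(v_r)=\Delta\qquad(2\leqslant r\leqslant16).$$
Note that
\begin{equation}\label{nonneg}
\ip{a_w}{e_j}\geqslant0\qquad\text{for all $w$ and }3\leqslant j\leqslant15.
\end{equation}
Otherwise, the inner products with $a_{j-1}$ and $a_{j+1}$ would force $a_w$ to contain both $e_{j-2}$ and $e_{j+2}$ in addition to $-e_j$.

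Let $5\leqslant r\leqslant13$ and $u\in N(v_r)$. Then $a_u$ has positive inner products with $a_{r-1}$ and $a_{r+1}$. If it did not contain $e_r$, it would equal $e_{r-2}+e_{r+2}$. But then $u$ would be within distance $2$ of both $v_{r-3}$ and $v_{r+3}$, which is impossible. So $a_u=e_r+f_u$, where $f_u$ is zero or a signed basis vector. If $f_u=\pm e_s$ with $|s-r|\geqslant4$, then $v_r$ is within distance $3$ of both $v_{s-1}$ and $v_{s+1}$, which is also impossible. By (\ref{nonneg}), it follows that
$$\sigma_r=\Delta e_r+p_re_{r-2}+q_re_{r+2}+\tau_r .$$
Here $p_r,q_r\geqslant1$ count the neighbours with $f_u=e_{r-2}$ and $f_u=e_{r+2}$. The vector $\tau_r$ is the sum of the $f_u$ over the other neighbours, and these $f_u$ are orthogonal to $e_1,\dots,e_{17}$.

Applying (\ref{sym}) to $v_r,v_{r+1}$ and to $v_r,v_{r+3}$ gives $q_r=p_{r+1}$ for $5\leqslant r\leqslant12$ and $q_r=p_{r+3}$ for $5\leqslant r\leqslant10$. Hence there are $p$ and $q$ such that, for $6\leqslant r\leqslant12$, the pair $(p_r,q_r)$ is $(p,q)$ if $r$ is odd and $(q,p)$ if $r$ is even.

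We claim that $c=\Delta-p-q$ is zero. Suppose that $c>0$. Let $r\in\{8,10\}$, let $u$ be one of the $c$ other neighbours of $v_r$, and put $f=f_u$ and $n_j=\ip{\sigma_u}{e_j}$. By (\ref{sym}),
\begin{align*}
n_{r-3}+n_{r-1}&=p+\ip{f}{\tau_{r-2}},\\
n_{r-1}+n_{r+1}&=\Delta+\ip{f}{\tau_r},\\
n_{r+1}+n_{r+3}&=q+\ip{f}{\tau_{r+2}}.
\end{align*}
Since $n_{r\pm3}\geqslant0$ by (\ref{nonneg}), we obtain
$$c+\ip{f}{\tau_r}\leqslant\ip{f}{\tau_{r-2}}+\ip{f}{\tau_{r+2}}.$$
Thus $f\ne0$. No neighbour of $v_r$ has the vector $e_r-f$, which is orthogonal to $a_u$, so $\ip{f}{\tau_r}\geqslant1$. Each term on the right is at most $c$, so both are positive. This means that $v_{r-2}$ and $v_{r+2}$ have neighbours with the vectors $e_{r-2}+f$ and $e_{r+2}+f$. We use this for $r=8$, and then for $r=10$ with the same $f$, and find vertices with the vectors $e_6+f$ and $e_{12}+f$. Consecutive members of the list $a_5,\ e_6+f,\ e_{12}+f,\ a_{13}$ have positive inner products. Hence $v_5$ and $v_{13}$ are within distance $6$. This contradiction proves the claim.

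Let $X_r=\{v: a_v=a_r\}$. If $u\in X_r$, then $\sigma_u=\sigma_r$ by (\ref{sym}). For $r=8,9,10$, the claim now shows that each $u\in X_r$ has $p_r$ neighbours in $X_{r-1}$, $q_r$ neighbours in $X_{r+1}$, and no others. Let $B_0$ and $B_1$ be the submatrices of $A$ on $X_9\times X_8$ and $X_9\times X_{10}$. All row and column sums of $B_0$ are $p$, and those of $B_1$ are $q$. So both matrices are square, say of order $m$. Counting common neighbours gives
$$B_0B_0^T+B_1B_1^T=(\Delta-2)I+2J,\qquad B_0^TB_1=J.$$
The row sums yield $p^2+q^2=\Delta-2+2m$ and $pq=m$. Therefore $\Delta-2=\theta^2$, where $\theta=|p-q|$ is a positive integer. By symmetry we may assume that $p<q$. As $p+q=\theta^2+2$, we have
$$p=1+\theta(\theta-1)/2,\qquad q=1+\theta(\theta+1)/2 .$$

Finally, let $P=B_0B_0^T$. The two matrix equations show that $P^2-\theta^2P$ is a multiple of $J$. So $P$ has the eigenvalue $p^2$ on the all-ones vector, and its other eigenvalues are $0$ or $\theta^2$. Its trace is $mp=p^2q$. Hence $\theta^2$ divides $p^2(q-1)=p^2\theta(\theta+1)/2$, and so $\theta$ divides $p^2$. But $p\equiv1$ modulo $\theta$ if $\theta$ is odd, and modulo $\theta/2$ if $\theta$ is even. Thus $\theta\in\{1,2\}$, that is, $\Delta\in\{3,6\}$.
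\end{proof}

To turn the strict inequality into a uniform gap, we use two known results. The second is \cite[Theorem 2.5]{BN}.

\begin{thm}[\cite{KRS,BN}]\label{known}
Let $H$ be a graph whose least eigenvalue is smaller than $-2$. Then
\begin{itemize}
 \setlength{\itemsep}{0pt}
\item[\rm (i)] $H$ has an induced subgraph on at most $10$ vertices with the same property;
\item[\rm (ii)] the least eigenvalue of $H$ is at most that of the tree $E_{10}$, which is $-2.0065\ldots$
\end{itemize}
\end{thm}

\begin{lem}\label{obstruction}
Let $M$ be a symmetric integer matrix with nonnegative off-diagonal entries and diagonal entries at most $2$. Suppose that $M$ is not positive semidefinite. Then the same is true of a principal submatrix of order at most $10$, and $M$ has an eigenvalue smaller than $-0.006$.
\end{lem}

\begin{proof}
By interlacing, we may assume that all proper principal submatrices are positive semidefinite. Order $1$ is trivial. If the order is $2$, then either the off-diagonal entry is at least $3$, or the largest eigenvalue is at most $4$ and $\det M\leqslant-1$. In both cases there is an eigenvalue at most $-1/4$.

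Let the order be at least $3$. By minimality, no row is zero and no two rows are equal. So the diagonal entries are $1$ or $2$, and all entries are at most $2$. If $M_{xy}=2$ with $x\ne y$, then $M_{xx}=M_{yy}=2$, and rows $x$ and $y$ differ in some column $w$. One of the vectors with entries $2,-2,\pm1$ at $x,y,w$ then has Rayleigh quotient at most $-2/9$, and we are done.

Otherwise the off-diagonal part of $M$ is the adjacency matrix of a graph. Attach two pendant vertices to each $x$ with $M_{xx}=1$, and call the result $H$. Then $M$ is a Schur complement in $A(H)+2I$, so Theorem~\ref{known} applies to $H$. For the subgraph given by (i), the corresponding Schur complement is a principal submatrix of $M$ plus a nonnegative diagonal matrix. This proves the first assertion. If $M+\delta I$ is positive semidefinite with $\delta>0$, then so is $A(H)+(2+\delta)I$, because $2+\delta-2/(2+\delta)\geqslant1+\delta$. By (ii), this gives $\delta>0.006$.
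\end{proof}

Applying Lemma~\ref{obstruction} to $S_2$ and using Theorem~\ref{equal}, we arrive at our first main result.

\begin{thm}\label{main}
Let $G$ be a connected bipartite graph with maximum degree $\Delta\geqslant4$, $\Delta\ne6$, and diameter at least $18$. Then $R(G)<\sqrt{\Delta-2.006}$.
\end{thm}

For each $\Delta$, the condition on the diameter excludes only finitely many graphs. Some such condition is needed, since the incidence graphs of biplanes have HL-index $\sqrt{\Delta-2}$. The degrees $3$ and $6$ must be excluded because of \cite{GM} and Theorem~\ref{family} below.

\section{Bounds for graphs of large degree}\label{sec:large}

The neighbours of a vertex give a large family of vectors with positive inner products. Hoffman \cite{Hof} showed that such a family behaves like one additional vector, an idea that underlies the theory of Hoffman graphs \cite{WN}. We obtain these vectors as weak limits.

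Fix $t>0$. Let $G_k$ be connected rooted bipartite graphs whose maximum degrees and diameters tend to infinity, and for which $S_t$ is positive semidefinite. All their degrees lie between $\Delta-t$ and $\Delta$. Limits in $k$ are taken along a fixed nonprincipal ultrafilter, and the index $k$ is usually suppressed.

Let $G_\infty$ be the component of the root in the ultraproduct of the $G_k$. It is bipartite, with colour classes $X$ and $Y$, and it has infinite diameter. A set of its vertices is \emph{internal} if it is an ultraproduct of subsets of the $V(G_k)$; neighbourhoods are examples. Let $\HH$ be the Hilbert space ultraproduct of the spaces defined in Section~2. It consists of the bounded sequences of vectors, modulo those whose length tends to zero. Each vertex $v$ of $G_\infty$ has a vector $a_v\in\HH$ with $\|a_v\|^2\leqslant t$. Inner products for distinct vertices are nonnegative integers, and they are positive exactly at distance $2$.

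Sums over internal sets are formed in $G_k$ before passing to the limit. If $z\in\HH$ is orthogonal to each vector of an internal family, then it is orthogonal to their average. This is seen by choosing, in each $G_k$, the member with the largest inner product in absolute value.

The operators $A/\Delta$ define a self-adjoint operator $\Psi$ on $\HH$ of norm at most $1$. The vector $b_v=\Psi a_v$ is the average of the $a_u$ over $u\in N(v)$. Hence $\|b_v\|\geqslant1$, and $\ip{b_v}{a_u}=\ip{a_v}{b_u}\geqslant1$ for adjacent $u,v$. Also $\ip{b_v}{b_w}\geqslant0$, with equality if the distance between $v$ and $w$ exceeds $4$.

A \emph{limit vector} is a nonzero weak limit of a sequence $a_{v_1},a_{v_2},\dots$ with distinct vertices $v_i$. Its inner products with the $a_v$, and with all limit vectors including itself, are limits of integers. So they are integers between $0$ and $t$. Let $F_v$ be the set of weak limits of such sequences with all $v_i\in N(v)$. Any two members of $F_v$, equal or not, have inner product at least $1$.

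\begin{lem}\label{hull}
The vector $b_v$ lies in the closed convex hull of $F_v$.
\end{lem}

\begin{proof}
Let $z\in\HH$, $\beta=\sup_{g\in F_v}\ip{z}{g}$ and $\eta>0$. Bounded sequences have weakly convergent subsequences, so only finitely many $u\in N(v)$ satisfy $\ip{z}{a_u}>\beta+\eta$. Hence the number of neighbours in $G_k$ with $\ip{z}{a_u}>\beta+2\eta$ stays bounded along the ultrafilter. Averaging gives $\ip{z}{b_v}\leqslant\beta+2\eta$, and the separation theorem completes the proof.
\end{proof}

In particular, the closed span $\HH_0$ of the $a_v$ is invariant under $\Psi$. Consequently, a vector of $\HH_0$ that is orthogonal to all the $b_v$ lies in the kernel of $\Psi$. The next lemma shows that connectedness survives averaging.

\begin{lem}\label{connected}
The set $\{b_x:x\in X\}$ is connected, and so is $\{b_y:y\in Y\}$.
\end{lem}

\begin{proof}
Suppose that $X$ has a partition into nonempty sets $X_1,X_2$ such that the closed spans $V_i$ of $\{b_x:x\in X_i\}$ are orthogonal.

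We first show that $\Psi V_1\perp\Psi V_2$. For $x\in X_1$ and $x'\in X_2$ we have
$$\ip{\Psi b_x}{\Psi b_{x'}}=\lim\Delta^{-2}\sum_w(A^2)_{xw}\ip{b_w}{b_{x'}}.$$
If this is positive, then there are $\eta>0$ and an internal set $U$ of at least $\eta\Delta^2$ vertices at distance $2$ from $x$ such that $\ip{b_w}{b_{x'}}\geqslant\eta$ for all $w\in U$. Thus $U\subseteq X_2$. The vector $c=\Delta^{-2}\sum_{w\in U}a_w$ is nonzero, since $\ip{c}{a_x}\geqslant\eta$. We have $\ip{a_w}{\Psi^2a_x}=\ip{b_w}{b_x}=0$ for $w\in U$, so $\ip{c}{\Psi^2a_x}=0$. But $\Psi^2a_x-c$ is a nonnegative combination of the $a_w$, so $\ip{c}{\Psi^2a_x}\geqslant\|c\|^2>0$. This contradiction proves that $\Psi V_1\perp\Psi V_2$.

Since $G_\infty$ is connected, there is a $y\in Y$ for which both sets $N_i=N(y)\cap X_i$ are nonempty. Let $p_i$ be the projection of $a_y$ onto $V_i$. Then $\ip{p_i}{b_x}$ is at least $1$ for $x\in N_i$ and is $0$ for the other neighbours of $y$. So $N_i$ is internal, and $\Psi p_i\ne0$. Put
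$$h_i=\Delta^{-1}\sum_{x\in N_i}a_x,\qquad\alpha_i=\lim|N_i|/\Delta .$$
The vector $a_y-p_1-p_2$ is orthogonal to all the $b_v$. Hence $h_1+h_2=\Psi a_y=\Psi p_1+\Psi p_2$. Moreover $h_1\perp\Psi V_2$ and $h_2\perp\Psi V_1$, because $\ip{a_x}{\Psi z}=\ip{b_x}{z}$. Therefore
$$r=h_1-\Psi p_1=\Psi p_2-h_2$$
is orthogonal to both $\Psi V_1$ and $\Psi V_2$. It follows that
$$0\leqslant\alpha_1\alpha_2\leqslant\ip{h_1}{h_2}=\ip{\Psi p_1+r}{\Psi p_2-r}=-\|r\|^2 .$$
So $r=0$, and $\alpha_i=0$ for some $i$. Then $\Psi p_i=h_i=0$, a contradiction. The argument for $Y$ is the same.
\end{proof}

We are ready to prove the second main result.

\begin{thm}\label{three}
For every $\varepsilon>0$ there is a $D$ such that every connected bipartite graph $G$ whose maximum degree $\Delta$ and diameter are both at least $D$ satisfies $R(G)<\sqrt{\Delta-3+\varepsilon}$.
\end{thm}

\begin{proof}
We may assume that $\varepsilon<1$. If the theorem fails, then there is a sequence $G_k$ as above with $t=3-\varepsilon$. By Theorem~\ref{equal}, the matrix $S_2$ of $G_k$ is not positive semidefinite for large $k$. Choose a minimal principal submatrix that is not positive semidefinite. It is irreducible, and by Lemma~\ref{obstruction} its order is at most $10$. So its vertices lie in one colour class and within distance $18$ of each other. We take one of them as the root of $G_k$, and let $X$ be the class of the root. Then the limit of $S_2$ fails to be positive semidefinite on a finite subset of $X$. We shall contradict this by showing that it is a Gram matrix on all of $X$.

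Since $t<3$, limit vectors have squared length $1$ or $2$. Split them into connected components, which are mutually orthogonal. Each $F_y$ lies in one component. By Lemmas~\ref{hull} and~\ref{connected}, a single component $K$ contains $F_y$ for all $y\in Y$. Its closed span $V$ contains all the $b_y$, and so it has infinite dimension.

By Theorem~\ref{witt}, we may regard $K$ as a set of integer vectors in a space $\ell^2(\Omega)$, where $\Omega$ is infinite and every coordinate is used. If $z\in\ell^2(\Omega)$ is orthogonal to $K$, then the connectedness of $K$ shows that all coordinates of $z$ have the same absolute value. So $z=0$, and $V=\ell^2(\Omega)$. Similarly, if $z$ has integer inner products with $K$, then all its coordinates have the same distance from $\mathbb{Z}$, and this distance must be zero.

For $x\in X$, the projection $\ell_x$ of $a_x$ onto $V$ is therefore an integer vector. Since $a_x-\ell_x$ is orthogonal to all the $b_v$, we have $\Psi\ell_x=b_x$. Hence $1\leqslant\|\ell_x\|^2\leqslant t<3$.

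Suppose that $\|\ell_x\|=1$ for some $x$. Then $\|\Psi\ell_x\|=1$, and so $\Psi^2\ell_x=\ell_x$. For $w\in X$ put
$$\varphi(w)=\ip{\ell_x}{\ell_w}=\ip{\ell_x}{a_w}=\ip{b_x}{b_w}.$$
This is a nonnegative integer smaller than $2$. The identity $\varphi(w)=\ip{\ell_x}{\Psi^2a_w}$ says that $\varphi(w)$ is the average of $\varphi$ over the ends of the walks of length $2$ from $w$. So all but $o(\Delta^2)$ of the vertices at distance $2$ from $w$ have the same value as $w$. If $\varphi(w)\ne\varphi(w')$, then only $o(\Delta^2)$ vertices are at distance $2$ from both $w$ and $w'$. Consequently $\ip{b_w}{b_{w'}}=\ip{\Psi^2a_w}{a_{w'}}=0$. By Lemma~\ref{connected}, $\varphi$ is constant. But $\varphi(x)=1$, while $\varphi$ vanishes at distance greater than $4$ from $x$. This is a contradiction.

Thus $\|\ell_x\|^2=2$ for all $x\in X$. The vector $z_x=a_x-\ell_x$ satisfies $\|z_x\|^2\leqslant t-2<1$. As $\|z_x\|^2$ equals $t-2$ minus the limit of the integer $\Delta-\deg(x)$, that limit is zero. For $x\ne w$, the number
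$$\ip{z_x}{z_w}=\ip{a_x}{a_w}-\ip{\ell_x}{\ell_w}$$
is an integer of absolute value less than $1$, so it is zero as well. Hence the limit of $S_2$ on $X$ is the Gram matrix of the vectors $\ell_x$, as required.
\end{proof}

For graphs without $4$-cycles a direct argument gives much more. It rests on another observation from Hoffman's theory: a vertex is joined either to very few or to almost all vertices of a large clique. Note that the result covers girth $6$, which is not covered by \cite{GZ}.

\begin{thm}\label{c4}
Let $G$ be a connected bipartite graph without $4$-cycles, with $\Delta\geqslant3$ and diameter at least $5$. Then $R(G)<\sqrt{\Delta-\Delta^{1/3}/5}$.
\end{thm}

\begin{proof}
Let $t=\Delta^{1/3}/5$ and suppose that $S_t$ is positive semidefinite. By \cite{MT} we have $t\geqslant2$. So $\Delta\geqslant1000$, and all degrees are at least $0.998\Delta$. Raise every diagonal entry of $S_t$ to $t$. In this proof, the $a_v$ are vectors with the resulting Gram matrix, whose off-diagonal entries are $0$ or $1$, and $b_v$ is the average of the $a_w$ over $w\in N(v)$. Put $\eta=3t^2/\Delta=0.024/t$, so that $\|b_v\|^2\leqslant1+\eta$. The vectors $a_w-b_v$, $w\in N(v)$, have the Gram matrix $(t-1)(I-J/\deg(v))$. Hence, for every vector $z$,
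\begin{equation}\label{bessel}
\sum_{w\in N(v)}\ip{z}{a_w-b_v}^2\leqslant t\|z\|^2 .
\end{equation}

Let $u,v$ be nonadjacent vertices in different colour classes, joined by $\alpha$ paths of length $3$. Then $\ip{a_u}{b_v}=\alpha/\deg(v)$. Taking $z=a_u$ in (\ref{bessel}) gives $\alpha(1-\alpha/\deg(v))\leqslant t^2$, so $\alpha\leqslant2t^2$ or $\alpha\geqslant\deg(v)-2t^2$. Call two vertices in different classes \emph{close} if they are adjacent or $\alpha>2t^2$. This relation is symmetric. The number $\ip{a_u}{b_v}$ is within $\eta$ of $1$ if $u$ and $v$ are close, and within $\eta$ of $0$ otherwise. Let $C(v)$ be the set of vertices close to $v$.

For distinct $v,v'$ in the same class, let $c(v,v')$ be the number of vertices at distance $2$ from both. We claim that
\begin{equation}\label{far}
C(v)\ne C(v')\quad\text{implies}\quad c(v,v')\leqslant0.056\,\Delta^2/t .
\end{equation}
Let $\beta$ be the proportion of $N(v')$ that lies in $C(v)$. We apply (\ref{bessel}) at $v'$ with $z=b_v$ and get
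$$\beta(1-\beta)(1-2\eta)^2\deg(v')\leqslant t(1+\eta).$$
So $\min\{\beta,1-\beta\}\leqslant2.2\,t/\Delta\leqslant\eta$. If $\beta\geqslant1-\eta$, then $\ip{b_v}{b_{v'}}\geqslant1-2\eta$ and $\|b_v-b_{v'}\|^2\leqslant6\eta$. In this case $|\ip{a_u}{b_v-b_{v'}}|\leqslant\sqrt{6\eta t}<0.4$ for all $u$, and $C(v)=C(v')$. Otherwise $\ip{b_v}{b_{v'}}\leqslant2\eta$. Among the vertices counted by $c(v,v')$, at most $\Delta$ are adjacent to a common neighbour of $v$ and $v'$. Each of the others is the unique common neighbour of two distinct vertices $x\in N(v)$ and $x'\in N(v')$. Thus $c(v,v')\leqslant\Delta^2\ip{b_v}{b_{v'}}+\Delta\leqslant7t^2\Delta$, which is (\ref{far}).

Fix $v$, and let $U=\{w:C(w)=C(v)\}$. Let $n\geqslant0.99\Delta^2$ be the number of vertices at distance $2$ from $v$, and let $s$ be the sum of their vectors. Summing over these vertices $w$, and using (\ref{far}) and $c(v,w)\leqslant n$, we have
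$$n^2=\ip{a_v}{s}^2\leqslant t\|s\|^2=t\sum_w\bigl(t+c(v,w)\bigr)\leqslant tn\bigl(t+0.056\,\Delta^2/t+|U|\bigr).$$
Therefore $|U|\geqslant0.9\,\Delta^2/t$.

Now let $v'\ne v$ have a common neighbour $x$ with $v$, and let $m$ be the average of the $a_w$ over $w\in U$. Every vertex of $U$ is close to $x$, so $\ip{m}{b_x}\geqslant1-\eta$. As $\|m\|^2\leqslant1+t/|U|\leqslant1+\eta$, we get $\|m-b_x\|^2\leqslant4\eta$. Hence $\ip{a_v}{m}$ and $\ip{a_{v'}}{m}$ are both at least $1-\sqrt{4\eta t}>0.69$. So each of $v$ and $v'$ is at distance $2$ from at least $0.69|U|-t$ vertices of $U$. Thus $c(v,v')\geqslant0.38|U|-2t$, and (\ref{far}) gives $C(v)=C(v')$.

Since $G$ is connected, $C(v)$ depends only on the class of $v$. It contains $N(v)$, so it is the whole opposite class. Then any two vertices in different classes are within distance $3$, and the diameter is at most $4$, a contradiction.
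\end{proof}

\section{Infinite families with large HL-index}

Wallis \cite{Wal} and Fon-Der-Flaass \cite{FDF} built strongly regular graphs by joining affine planes along their parallel classes. We apply their construction over a long bipartite graph.

\begin{thm}\label{family}
Let $q$ be a prime power and $\Delta=q(q+1)$. There are infinitely many connected bipartite $\Delta$-regular graphs $G$ with
$$R(G)=q=\sqrt{\Delta+1/4}-1/2 .$$
\end{thm}

\begin{proof}
Let $C_k$ be a cyclic permutation matrix of order $k\geqslant2$. Let $\Gamma$ be the bipartite graph with biadjacency matrix $I_k\otimes J_q+C_k\otimes I_q$ (compare \cite{GM}). It is connected and $(q+1)$-regular. This matrix is normal, and its eigenvalues have the form $\omega$ or $q+\omega$ with $\omega^k=1$. So $R(\Gamma)\geqslant1$.

For each vertex $u$ of $\Gamma$ take an affine plane $\Pi_u$ of order $q$. Assign its $q+1$ parallel classes bijectively to the edges at $u$, and number the lines of each class from $1$ to $q$. The vertices of $G$ are the points of all these planes. For each edge $e=uv$ and each $i$, join every point on line $i$ of the class of $e$ in $\Pi_u$ to every point on line $i$ of the class of $e$ in $\Pi_v$. Then $G$ is bipartite and $\Delta$-regular.

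Let $W_{u,e}$ be the space of functions on $\Pi_u$ that sum to zero and are constant on the lines of the class of $e$. Lines from different classes meet in exactly one point. So a function in $W_{u,e}$ sums to zero on each line of any other class, and the $q+1$ spaces $W_{u,e}$ are mutually orthogonal. Each has dimension $q-1$, so together with the constants they span all functions on $\Pi_u$. For $e=uv$, the matrix $A(G)$ maps $W_{u,e}$ onto $W_{v,e}$ by $q$ times an isometry, which gives the eigenvalues $\pm q$. On the functions that are constant on each plane, it acts as $qA(\Gamma)$. Hence $R(G)=q$. The eigenvalue $\Delta$ is simple, so $G$ is connected.
\end{proof}

Let $\rho(\Delta)$ be the upper limit of $R(G)$ over connected bipartite graphs of maximum degree $\Delta$, as the order tends to infinity. The case $q=2$ of Theorem~\ref{family} and the bound of \cite{MT} give $\rho(6)=2$. Together with \cite{GM} and Theorem~\ref{main}, this shows that
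$$\rho(\Delta)=\sqrt{\Delta-2}\quad\text{if and only if}\quad\Delta\in\{3,6\}.$$
For $\Delta=q(q+1)$ and $q\to\infty$ we have $\Delta-q\leqslant\rho(\Delta)^2\leqslant\Delta-3+o(1)$. It is natural to ask whether $\rho(\Delta)\leqslant\sqrt{\Delta+1/4}-1/2$ for all $\Delta\geqslant3$. This holds for $\Delta\leqslant6$ by \cite{MT}, and it would make Theorem~\ref{family} optimal. We have not been able to prove it, or even to show that $\Delta-\rho(\Delta)^2$ is unbounded.

By passing to the bipartite double cover, Theorems~\ref{main}, \ref{three} and~\ref{c4} extend to all connected graphs if $R(G)$ is replaced by $\min_i|\lambda_i|$. We make no such claim for the HL-index itself. Indeed, the theorem of \cite{MT} fails without bipartiteness, since a $5$-regular graph on $12$ vertices has HL-index $2$ \cite{AJZ}.

\begin{thebibliography}{99}

\bibitem{AJJ} H. Acharya, B. Jeter, Z. Jiang, Median eigenvalues of subcubic graphs, arXiv:2502.13139.

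\bibitem{AJZ} H. Acharya, Z. Jiang, S. Zhang, Bounds on median eigenvalues of graphs of bounded degree, arXiv:2603.27434.

\bibitem{BN} F. C. Bussemaker, A. Neumaier, Exceptional graphs with smallest eigenvalue $-2$ and related problems, Math. Comp. 59 (1992), 583--608.

\bibitem{CGSS} P. J. Cameron, J. M. Goethals, J. J. Seidel, E. E. Shult, Line graphs, root systems, and elliptic geometry, J. Algebra 43 (1976), 305--327.

\bibitem{CWZ} Z. Chen, Y. Wang, X.-D. Zhang, The sharp upper bounds for the median eigenvalues of graphs, arXiv:2608.09353.

\bibitem{CS} J. H. Conway, N. J. A. Sloane, Sphere Packings, Lattices and Groups, 3rd ed., Springer, 1999.

\bibitem{FDF} D. G. Fon-Der-Flaass, New prolific constructions of strongly regular graphs, Adv. Geom. 2 (2002), 301--306.

\bibitem{Gap} Gap sets for the spectra of regular graphs and expanders, arXiv:2612.17153.

\bibitem{GM} K. Guo, B. Mohar, Large regular bipartite graphs with median eigenvalue 1, arXiv:1309.7025.

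\bibitem{GR} K. Guo, G. F. Royle, Cubic graphs with no eigenvalues in the interval $(-1,1)$, arXiv:2409.02678.

\bibitem{GZ} Y. Guo, D. Zhang, Finite projective planes meet spectral gaps, arXiv:2509.06247.

\bibitem{Hof} A. J. Hoffman, On graphs whose least eigenvalue exceeds $-1-\sqrt2$, Linear Algebra Appl. 16 (1977), 153--165.

\bibitem{KS} A. J. Koll\'ar, P. Sarnak, Gap sets for the spectra of cubic graphs, Comm. Amer. Math. Soc. 1 (2021), 1--38.

\bibitem{KRS} V. Kumar, S. B. Rao, N. M. Singhi, Graphs with eigenvalues at least $-2$, Linear Algebra Appl. 46 (1982), 27--42.

\bibitem{Mo2} B. Mohar, Median eigenvalues of bipartite subcubic graphs, arXiv:1309.7395.

\bibitem{MT} B. Mohar, B. Tayfeh-Rezaie, Median eigenvalues of bipartite graphs, arXiv:1312.2613.

\bibitem{Wal} W. D. Wallis, Construction of strongly regular graphs using affine designs, Bull. Austral. Math. Soc. 4 (1971), 41--49.

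\bibitem{WN} R. Woo, A. Neumaier, On graphs whose smallest eigenvalue is at least $-1-\sqrt2$, Linear Algebra Appl. 226--228 (1995), 577--591.

\end{thebibliography}

\end{document}
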